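\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dv}{div}

\title{Genus 1 Curves in Severi--Brauer Varieties\\ and Reduced Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auel asked which elliptic curves $E$ are Jacobians of genus one curves in the Severi--Brauer surface of a degree three algebra $A/F$. Saltman answered this for smooth cubics, in terms of skew commuting pairs with a prescribed Galois action. We give a criterion in terms of the discriminant $\Delta$ of $E$, valid over every field. If a genus one curve with Jacobian $E$ maps to $\SB(A)$, in any degree, then $\Delta$ is a reduced norm of $A$. Conversely, if $\Delta$ is a reduced norm, then $\SB(A)$ contains a smooth cubic with Jacobian $E$ after an extension of degree dividing $8$, and $8$ is optimal. More generally, if $A$ has degree $n$ and $p^2\nmid n$, one reduced norm condition decides whether $E$ occurs after an extension of degree prime to the prime $p$. For every $n$ divisible by $p^2$ this is false. We also give explicit criteria over $F$ itself when $E$ has a suitable isogeny.
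\end{abstract}

\section{Introduction}

Let $A/F$ be a central simple algebra of degree $n\ge2$. Its Severi--Brauer variety $\SB(A)$ is a form of $\mathbb P^{n-1}$, with a point over exactly those fields which split $A$. A smooth projective curve $C$ therefore maps to $\SB(A)$ if and only if $F(C)$ splits $A$. When $C$ has genus one, it is natural to ask what this says about its Jacobian.

There are two versions of the question. We say an elliptic curve $E/F$ \emph{occurs} for $A$ if some genus one curve $C/F$ with Jacobian $E$ has a morphism to $\SB(A)$. We say $E$ \emph{occurs normally} if $C$ and the morphism can be chosen so that, over the algebraic closure, it is given by a complete linear system of degree $n$. For $n=3$, the second notion asks for a smooth cubic in the surface $\SB(A)$. The first also allows singular curves of geometric genus one and arbitrarily large degree.

Auel asked which $E$ occur normally when $n=3$. The main theorem of Saltman \cite{Sa} says that, in characteristic not $2$ or $3$, this happens exactly when $E[3]$, with its Galois action and pairing, is realized by a skew commuting pair in a scalar extension of $A$. One must still decide whether such a pair exists. Saltman does this when $F(E[3])/F$ has degree at most three. He raises the possibility of a cohomological criterion in general, and shows that there is also an arithmetic obstruction involving dihedral extensions.

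We find the cohomological criterion and bound the arithmetic obstruction. If $E$ occurs for a degree three algebra $A$, normally or not, then its discriminant $\Delta$ is a reduced norm of $A$. Outside characteristic $3$ this says that
\[
(\Delta)\cup[A]=0\quad\text{in }H^3(F,\mu_3^{\otimes2}).
\]
Every other obstruction disappears over an extension of degree dividing $8$ (Theorem~\ref{three}). It follows that the $j$ invariants which occur after an extension of degree prime to $3$ are exactly the reduced norms of $A$.

For general $n$, the role of $\Delta$ is played by a class $q\in F^*/F^{*m}$ attached to an embedding $\mu_m\subset E$. The key fact, Theorem~\ref{norm}, is that $q$ is a product of norms from points of \emph{any} genus one curve with Jacobian $E$. Our main result, Theorem~\ref{main}, says that when $p^2\nmid n$ this gives the only obstruction surviving all extensions of degree prime to $p$. Theorem~\ref{overF} gives criteria needing no extension, which include the three cases worked out in \cite{Sa} and all cubics in characteristic $3$. The examples show that neither the extension nor the hypothesis $p^2\nmid n$ can be removed from the main theorem. For cubics whose Jacobian has no rational $3$-isogeny, we do not obtain an explicit necessary and sufficient condition over $F$ itself.

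Normal occurrence is described in every degree by the obstruction map of O'Neil \cite{O}; see also \cite{CFOSS}. Extending work of O'Neil and Clark, Antieau and Auel \cite[Theorem C]{AA} used this map to show that $E$ occurs for all cyclic algebras of degree $n$ when $E[n]\cong\Z/n\times\mu_n$. This is the case $q=1$ of Theorem~\ref{overF}(a). Mackall and Rekuski \cite{MR} treated curves defined over an algebraically closed subfield, and gave a degree four example where $E$ occurs but does not occur normally. Reichstein and Scavia \cite{RS} found algebras for which no $E$ occurs. Over number fields, Antieau, Auel and Scavia \cite{AAS} proved that some $E$ always occurs normally, and proved a local-global principle for a prescribed $E$ with large Galois image. Our main theorem makes no assumption on the field or on the Galois image.

\section{Preliminaries}

Throughout, $F$ is an arbitrary field and $p$ is a prime. Genus one curves are smooth, projective and geometrically connected, and are viewed as torsors under their Jacobians. Cohomology is fppf cohomology, which is Galois cohomology for smooth groups. For a finite commutative $F$ algebra $T$, let $\Br(T/F)$ be the kernel of $\Br(F)\to\Br(T)$.

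Recall that $\Nrd(A^*)$ is the subgroup of $F^*$ generated by the norms from the finite extensions that split $A$ \cite[\S2.6]{GS}. Hence it depends only on the Brauer class of $A$, and $N_{K/F}(\Nrd(A_K^*))\subset\Nrd(A^*)$ for finite $K/F$. In particular, if $c\in F^*$ and $[K:F]$ is prime to $p$, then
\begin{equation}\label{descend}
c\in\Nrd(A_K^*)K^{*p}\iff c\in\Nrd(A^*)F^{*p}.
\end{equation}

\begin{lemma}\label{subfield}
Let $D/F$ be a division algebra of degree $p$ and let $c\in\Nrd(D^*)$. Then $c$ is a norm from a separable maximal subfield $T\subset D$. There is an extension $K/F$ of degree prime to $p$ such that $T\otimes_FK$ is a cyclic field extension of $K$.
\end{lemma}

\begin{proof}
The field $F$ is infinite, so the rational points of the connected reductive group $\mathrm{SL}_1(D)$ are Zariski dense \cite[18.3]{B}. The same is then true of its translate $\{\Nrd=c\}$. Thus some $z\in D$ of reduced norm $c$ has separable reduced characteristic polynomial, and we take $T=F(z)$. The Galois closure of $T$ has group contained in $S_p$. Take $K$ to be the fixed field of a subgroup of order $p$.
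\end{proof}

We next recall the obstruction map (\cite{O}, \cite{CFOSS}, and \cite[\S2.4]{AA} for the flat setting). For a genus one curve $C$ with Picard scheme $\Pic_C$, there is a homomorphism $\ob:\Pic_C(F)\to\Br(F)$. A class $\lambda$ of degree $n\ge2$ maps $C$, by its complete linear system, to the Severi--Brauer variety of the degree $n$ algebra with class $\ob(\lambda)$.

Fix a line bundle $\mathcal L$ of degree $n$ on $E$. The pairs $(C,\lambda)$, with $C$ an $E$ torsor and $\lambda\in\Pic^n_C(F)$, are the twists of $(E,[\mathcal L])$. They are classified by $H^1(F,E[n])$, and $\ob$ defines a map
\[
\Ob:H^1(F,E[n])\to\Br(F).
\]
So $E$ occurs normally for $A$ if and only if $[A]$ is in the image of $\Ob$. Up to a fixed sign, $\Ob$ is the connecting map of the theta group
\[
1\to\Gm\to\Theta_{\mathcal L}\to E[n]\to0,
\]
whose commutator pairing on $E[n]$ is perfect \cite[\S23]{Mu}. For the cup product given by this pairing, one has Zarhin's formula
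\begin{equation}\label{quadratic}
\Ob(x+y)=\Ob(x)+\Ob(y)\pm x\cup y
\end{equation}
with a fixed sign. It is proved on any site in \cite[Proposition 2.9]{PR}.

Suppose $G\subset E$ is a subgroup scheme of order $n$, and let $\phi:E\to E'=E/G$. We then take $\mathcal L=\phi^*\mathcal O_{E'}(0)$. Since $\mathcal L$ descends to $E'$, the group $G$ lifts to a subgroup of $\Theta_{\mathcal L}$. This has two consequences. First, the connecting map vanishes on classes coming from $G$, over any $F$ algebra. Second, the pairing identifies
\[
G'=E[n]/G=\ker(\hat\phi:E'\to E)
\]
with the Cartier dual of $G$.

\begin{lemma}\label{relative}
Assume that $G\cong\mu_n$, or that $n=p$ and $G$ is either a form of $\mu_p$ or is $\alpha_p$. If $Z=\Spec T$ is a $G'$ torsor, then
\[
\Br(T/F)=\{[Z]\cup y : y\in H^1(F,G)\}.
\]
\end{lemma}

\begin{proof}
The right side is a subgroup of the left, since $Z$ is trivial over $T$. For $G=\mu_n$, equality is the classical description of the classes split by a cyclic Galois algebra \cite[\S4.7]{GS}.

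A form of $\mu_p$ becomes $\mu_p$ over a separable $K/F$ of degree dividing $p-1$. If $\beta\in\Br(T/F)$, then $\beta_K=[Z]\cup y$ for some $y\in H^1(K,G)$. So $[K:F]\beta=[Z]\cup\Cor(y)$, which suffices because $p\beta=0$.

Let $G=\alpha_p$. Then $G'\cong\alpha_p$ acts by translation on $T=F[\theta]/(\theta^p-a)$. We may assume $T$ is a field, as otherwise both sides vanish. Put $W=(R_{T/F}\Gm)/\Gm$, so that $H^1(F,W)=\Br(T/F)$. The units on $Z$ which transform under $G'$ by a character form an extension of $G$ by $\Gm$ inside $R_{T/F}\Gm$. This extension is the twist of $\Gm\times G$ by $Z$, so its connecting map is $y\mapsto\pm[Z]\cup y$. We thus have $G\subset W$, and must show that $H^1(F,G)\to H^1(F,W)$ is onto.

Let $\partial=d/d\theta$ and define
\[
J:R_{T/F}\Ga\to\Ga,\qquad J(w)=w^p+\partial^{p-1}(w).
\]
The map $u\mapsto\partial(u)/u$ embeds $W$ in $R_{T/F}\Ga$. The image lies in $\ker J$ by Jacobson's operator identity $(\partial+w)^p=J(w)$, since $\partial+\partial(u)/u$ is conjugate to $\partial$. Over the algebraic closure, writing $w=\sum w_i(\theta-a^{1/p})^i$ gives $J(w)=w_0^p-w_{p-1}$. So $J$ is surjective and $\ker J$ is smooth and connected of dimension $p-1$. Therefore $W=\ker J$ and $H^1(F,W)=F/J(T)$.

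A unit which transforms by a character has constant logarithmic derivative. Hence $G$ is the kernel of $w\mapsto w^p$ on the constants $\Ga\subset R_{T/F}\Ga$. The map in question is then the natural surjection $F/F^p\to F/J(T)$.
\end{proof}

The next proof constructs one algebra split by $T$ and corrects it by another. Saltman argues this way, with explicit algebras, when $F(E[3])/F$ is cyclic cubic \cite[\S5]{Sa}.

\begin{proposition}\label{lift}
Let $G\subset E$ be as in Lemma~\ref{relative} and let $A$ have degree $n$. Then $E$ occurs normally for $A$ if and only if there is a $G'$ torsor $\Spec T$ such that $T$ splits $A$ and the class of the torsor lifts to $H^1(F,E[n])$.
\end{proposition}

\begin{proof}
Let $x\in H^1(F,E[n])$ have image $Z=\Spec T$ in $H^1(F,G')$. Over $T$, the class $x$ comes from $H^1(T,G)$, so $\Ob(x)\in\Br(T/F)$. This proves necessity. For $y\in H^1(F,G)$, formula \eqref{quadratic} gives $\Ob(x+y)=\Ob(x)\pm[Z]\cup y$. By Lemma~\ref{relative}, these classes fill out $\Br(T/F)$. This proves sufficiency.
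\end{proof}

\section{The Invariant $q$}

Let $\iota:\mu_m\to E$ be an embedding over $F$, and let $\phi:E\to E'=E/\mu_m$. The kernel $E[m]/\mu_m$ of $\hat\phi$ is Cartier dual to $\mu_m$, so it is generated by a point $Q\in E'(F)$ of order $m$. Define
\[
q=q(\iota)\in H^1(F,\mu_m)=F^*/F^{*m}
\]
to be the class of the torsor $\phi^{-1}(Q)$. That is, $q$ is the image of $1$ under the connecting map of
\begin{equation}\label{extension}
0\to\mu_m\to E[m]\to\Z/m\to0.
\end{equation}
Another choice of $Q$ replaces $q$ by a power prime to $m$, and this affects none of our statements. For a Tate curve with its standard $\mu_m$, the class $q$ is that of the Tate parameter.

For a curve $C/F$, let $\mathcal N(C)\subset F^*$ be the group generated by the norms from the residue fields of its closed points. The proof below uses the classical description of descent by evaluating a function on a divisor, as in Lichtenbaum's form of the Tate pairing \cite{L2}. Descent through $\mu_m$ isogenies is also used in \cite{AA}, to split gerbes. What matters here is that $Q$ is represented by an actual divisor on $C/\mu_m$, whatever the torsor $C$ may be.

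\begin{theorem}\label{norm}
Let $\iota:\mu_m\to E$ be an embedding and let $C$ be any genus one curve with Jacobian $E$. Then $q(\iota)\in\mathcal N(C)F^{*m}$. In particular, if $E$ occurs for a central simple algebra $A$ of any degree, then $q(\iota)\in\Nrd(A^*)F^{*m}$.
\end{theorem}

\begin{proof}
The curve $C'=C/\mu_m$ is an $E'$ torsor, and $\pi:C\to C'$ is a $\mu_m$ torsor. So $\pi_*\mathcal O_C=\bigoplus_{i=0}^{m-1}\mathcal M^i$ for a line bundle $\mathcal M$ on $C'$ with a trivialization of $\mathcal M^m$. Choose a nonzero rational section $h$ of $\mathcal M$, with divisor $B$, and put $g=h^m\in F(C')$. Then $\dv(g)=mB$, so $B$ has degree zero. Over the complement $U$ of the support of $B$, the torsor $\pi$ is given by the equation $h^m=g$.

The divisor $\pi^*B$ is principal, and $\pi^*$ induces $\hat\phi$ on Jacobians. Hence the class of $B$ lies in $\ker\hat\phi$. Since $H^0(C,\mathcal O_C)=F$, the bundle $\mathcal M^i$ is nontrivial for $0<i<m$. Thus the class of $B$ has order $m$, and we may take it to be $Q$.

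Choose a divisor $B'=\sum n_iP_i$ on $C'$, linearly equivalent to $B$ and supported in $U$, and set
\[
g(B')=\prod_iN_{F(P_i)/F}(g(P_i))^{n_i}\in F^*.
\]
We show that this element lies in $\mathcal N(C)$ and represents $q$.

The fiber $\pi^{-1}(P_i)$ is the spectrum of $R_i=F(P_i)[h]/(h^m-g(P_i))$, and
\[
N_{R_i/F}(h)=(-1)^{(m-1)\deg P_i}N_{F(P_i)/F}(g(P_i)).
\]
The norm of a unit in a finite algebra is a product of norms from its residue fields. Those of $R_i$ are residue fields of $C$, so the left side lies in $\mathcal N(C)$. The signs cancel in the product because $\deg B'=0$. Hence $g(B')\in\mathcal N(C)$.

Let $K=F(C)$. Since $F$ is algebraically closed in $K$, the map $F^*/F^{*m}\to K^*/K^{*m}$ is injective, and we may compare $g(B')$ with $q$ over $K$. Let $\tilde P\in C(K)$ be the generic point and $P=\pi(\tilde P)$. Both $P$ and $P+Q$ lie in $U(K)$. The torsor $\pi^{-1}(P)$ is trivial, while $\pi^{-1}(P+Q)=\tilde P+\phi^{-1}(Q)$ has class $q$. Therefore
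\begin{equation}\label{ratio}
q\equiv g(P+Q)/g(P)\pmod{K^{*m}}.
\end{equation}
There is an $f\in K(C')^*$ with $\dv(f)=B'_K-(P+Q)+(P)$, and this divisor is disjoint from $B_K$. Weil reciprocity gives $g(\dv f)=f(\dv g)=f(B_K)^m$. With \eqref{ratio}, this shows that $g(B')\equiv q$.

Finally, if $C$ maps to $\SB(A)$, then every residue field of $C$ splits $A$, and so $\mathcal N(C)\subset\Nrd(A^*)$.
\end{proof}

Let $\Delta\in F^*/F^{*12}$ be the discriminant of $E$. For the two smallest primes $q$ is essentially $\Delta$. This is classical away from characteristics $2$ and $3$, and we give a computation valid in all characteristics.

\begin{lemma}\label{disc}
Let $p=2$ or $3$. For any embedding $\iota:\mu_p\to E$, we have $q(\iota)\equiv\Delta^{\pm1}$ modulo $F^{*p}$. If $F$ has characteristic $p$ and $E$ is supersingular, then $\Delta\in F^{*p}$.
\end{lemma}

\begin{proof}
Take $C=E$ in the previous proof. If $f$ is a function on $E'$ with divisor $p(Q)-p(0)$, then $f$ and $g$ differ by a constant and a $p$th power. So \eqref{ratio} holds with $f$ in place of $g$. We put $Q$ at $(0,0)$, write $P=(x,y)$, and compute $E\cong E'/\langle Q\rangle$ by V\'elu's formulas \cite{Ve}.

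For $p=3$, we can write $E'$ as $y^2+a_1xy+a_3y=x^3$, with $f=y$. The group law gives $f(P+Q)/f(P)=-a_3^2/x^3$, so $q\equiv a_3^{-1}$. The curve $E$ is
\[
y^2+a_1xy+a_3y=x^3-5a_1a_3x-a_1^3a_3-7a_3^2,
\]
with $\Delta=a_3(a_1^3-27a_3)^3$.

For $p=2$, we can write $E'$ as $y^2+a_1xy=x^3+a_2x^2+a_4x$, with $f=x$. Now $f(P+Q)/f(P)=a_4/x^2$, so $q\equiv a_4$. With $b_2=a_1^2+4a_2$, the curve $E$ is
\[
y^2+a_1xy=x^3+a_2x^2-4a_4x-b_2a_4,
\]
with $\Delta=a_4(b_2^2-64a_4)^2$.

A supersingular curve in characteristic $3$ has an equation $y^2=x^3+a_4x+a_6$, with $\Delta=-a_4^3$. In characteristic $2$ it has an equation $y^2+a_3y=x^3+a_4x+a_6$, with $\Delta=a_3^4$.
\end{proof}

\section{General $F$}

We begin with the cases where the question can be settled over $F$ itself. In characteristic not $3$, every subgroup of order three of $E$ is a form of $\mu_3$. In characteristic $p$, the kernel of Frobenius is a form of $\mu_p$ if $E$ is ordinary, and is $\alpha_p$ if $E$ is supersingular. The discriminant algebra of a cubic \'etale algebra is the quadratic \'etale algebra given by the sign of the Galois action.

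\begin{theorem}\label{overF}
Let $A/F$ have degree $n$ and let $E/F$ be an elliptic curve.
\begin{enumerate}[label=(\alph*)]
\item Suppose $\iota:\mu_n\to E$ is an embedding. Then $E$ occurs normally for $A$ if and only if $A$ is split by a Galois $\Z/n$ algebra $T$ with $q(\iota)\in N_{T/F}(T^*)$.
\item Suppose $n=3$ and $G\subset E$ is a form of $\mu_3$. Let $\Lambda$ be the quadratic \'etale algebra of the two nonzero points of $E[3]/G$. Then $E$ occurs normally for $A$ if and only if $A$ is split by a cubic \'etale algebra $T$ with discriminant algebra $\Lambda$ and with $\Delta\in N_{T/F}(T^*)$.
\item Suppose $n=p$ is the characteristic of $F$ and $E$ is supersingular. Then $E$ occurs normally for $A$ if and only if $A$ is cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{lift}, we need only decide which torsors $Z=\Spec T$ lift to $E[n]$.

In (a), the sequence \eqref{extension} is one of $\Z/n$ modules. So the obstruction to lifting is $\pm[Z]\cup q\in H^2(F,\mu_n)$. This is the class of a cyclic algebra, and it vanishes exactly when $q$ is a norm from $T$.

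In (b), the affine group of $\Z/3$ is $S_3$, and the linear part of a permutation is its sign. So the algebras of the $G'$ torsors are the cubic \'etale algebras with discriminant algebra $\Lambda$. Let $K$ be a field factor of $\Lambda$, so that $G_K\cong\mu_3$. The obstruction in $H^2(F,G)$ is killed by $3$, so it vanishes if and only if it does over $K$. By the previous paragraph and Lemma~\ref{disc}, this says that $\Delta$ is a norm from $T\otimes_FK$ to $K$. Since $[K:F]\le2$ and cubes are norms, it is equivalent to say that $\Delta\in N_{T/F}(T^*)$.

In (c), take $G=\alpha_p$. Every torsor lifts because $H^2(F,\alpha_p)=0$. So $E$ occurs normally if and only if some $F(a^{1/p})$ splits $A$. By Albert's theorem, this is equivalent to $A$ being cyclic \cite[\S9.1]{GS}.
\end{proof}

A general $E$ contains $\mu_p$ only after an extension. Call $(L,\iota)$ a \emph{$p$-pair} for $E$ if $L/F$ is finite of degree prime to $p$ and $\iota:\mu_p\to E_L$ is an embedding. Over the separable closure there are $p^2-1$ embeddings if the characteristic is not $p$, and $p-1$ if $E$ is ordinary in characteristic $p$. In both cases some Galois orbit has size prime to $p$, so $p$-pairs exist. If $E$ is supersingular in characteristic $p$ there are none. Consider the condition
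\begin{equation}\tag{$N_p$}
q(\iota)\in\Nrd(A_L^*)L^{*p}\quad\text{for every $p$-pair }(L,\iota),
\end{equation}
which holds vacuously in the supersingular case. By Lemma~\ref{disc} and \eqref{descend},
\begin{equation}\label{small}
\text{for $p=2,3$:}\qquad (N_p)\iff\Delta\in\Nrd(A^*)F^{*p}.
\end{equation}

Everything is now in place for the main theorem.

\begin{theorem}\label{main}
Let $F$ be any field, $E/F$ an elliptic curve, and $A/F$ a central simple algebra of degree $n\ge2$. Let $p$ be a prime with $p^2\nmid n$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $E$ occurs for $A$ over a finite extension of degree prime to $p$.
\item $E$ occurs normally for $A$ over a finite extension of degree prime to $p$.
\item Condition $(N_p)$ holds.
\end{enumerate}
If $p$-pairs exist, it suffices to check $(N_p)$ for any one of them.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). Suppose $E$ occurs over $K$, with $[K:F]$ prime to $p$, and let $(L,\iota)$ be a $p$-pair. The algebra $L\otimes_FK$ has dimension prime to $p$ over $L$, so it has a residue field $M$ with $[M:L]$ prime to $p$. Theorem~\ref{norm} over $M$ gives $q(\iota)\in\Nrd(A_M^*)M^{*p}$. Applying \eqref{descend} to $M/L$ proves (c).

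It remains to prove (b), assuming either that the norm condition holds for one $p$-pair $(L,\iota)$, or that $E$ is supersingular in characteristic $p$. These assumptions persist under extension, and we may freely replace $F$ by extensions of degree prime to $p$. In the first case we may thus assume $L=F$. In both cases we may assume that the prime to $p$ part of $A$ is split. If $A$ is now split, take $C=E$. Otherwise $A$ is Brauer equivalent to a division algebra $D$ of degree $p$, and $n=pr$ with $p\nmid r$. Let $D_1$ be the division algebra of degree $p$ with $r[D_1]=[D]$. It has the same splitting fields as $D$.

In the first case, $q(\iota)\in\Nrd(D^*)F^{*p}=\Nrd(D^*)$. By Lemma~\ref{subfield} we may assume that $q(\iota)$ is a norm from a cyclic maximal subfield of $D$. This field splits $D_1$, so $E$ occurs normally for $D_1$ by Theorem~\ref{overF}(a). In the supersingular case, Lemma~\ref{subfield} lets us assume that $D_1$ is cyclic, and Theorem~\ref{overF}(c) gives the same conclusion.

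We now have an $E$ torsor $C$ and $\lambda\in\Pic^p_C(F)$ with $\ob(\lambda)=[D_1]$. The class $r\lambda$ has degree $n$ and $\ob(r\lambda)=[A]$. So $E$ occurs normally for $A$.
\end{proof}

Since (a) and (c) depend only on the Brauer class, they are equivalent whenever $p^2$ does not divide the index of $A$. Also, $E$ occurs normally over any splitting field, and $A$ has one of degree dividing $n$. This gives:

\begin{corollary}\label{index}
Let $n$ be squarefree. The greatest common divisor of the degrees of the finite extensions over which $E$ occurs for $A$ is the product of the primes $p\mid n$ for which $(N_p)$ fails. The same holds for normal occurrence.
\end{corollary}

Merkurjev and Suslin \cite[Theorem 12.2]{MS} proved that if $D/L$ has degree $p$, different from the characteristic, then $c\in\Nrd(D^*)$ if and only if $(c)\cup[D]=0$ in $H^3(L,\mu_p^{\otimes2})$. So for such $p$, condition $(N_p)$ in Theorem~\ref{main} is the vanishing of the single class $(q(\iota))\cup[D_L]$, where $D$ is the $p$-primary part of $A$.

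For surfaces we can also control the degree of the extension.

\begin{theorem}\label{three}
Let $F$ be any field, $A/F$ a central simple algebra of degree three, and $E/F$ an elliptic curve with discriminant $\Delta$. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\Delta$ is a reduced norm of $A$.
\item Over some extension of degree prime to $3$, a genus one curve with Jacobian $E$ maps to $\SB(A)$.
\item Over some separable extension of degree dividing $8$, the surface $\SB(A)$ contains a smooth cubic with Jacobian $E$.
\end{enumerate}
If $E$ has a subgroup scheme of order three over $F$, then $8$ can be replaced by $2$.
\end{theorem}

\begin{proof}
Clearly (c) implies (b), and (b) implies (a) by Theorem~\ref{main} and \eqref{small}. Assume (a). We may suppose $A$ is a division algebra. It is cyclic by Wedderburn's theorem, so Theorem~\ref{overF}(c) handles supersingular curves in characteristic $3$ with no extension.

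Otherwise $E$ contains a form $G$ of $\mu_3$ over a separable $L/F$ of degree dividing $4$. In characteristic $3$ we take $L=F$ and the kernel of Frobenius. In other characteristics the Galois group permutes the four subgroups of order three, so it has an orbit of size $1$, $2$ or $4$. If there is a rational subgroup we take $L=F$.

By Lemma~\ref{subfield}, $\Delta$ is a norm from a separable cubic subfield $T\subset A_L$. The discriminant algebra of $T$ and the algebra $\Lambda$ attached to $G$ become isomorphic over a separable extension of $L$ of degree at most two. Theorem~\ref{overF}(b) applies over that field.
\end{proof}

\begin{corollary}\label{j}
Let $A/F$ have degree three and let $j\in F$. Then $j$ is the $j$ invariant of an elliptic curve which occurs for $A$ over an extension of degree prime to $3$ if and only if $j\in\Nrd(A)$. In that case $j$ is the invariant of a smooth cubic in $\SB(A)$ over an extension of degree dividing $4$.
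\end{corollary}

\begin{proof}
We have $j=c_4^3/\Delta$ and $0=\Nrd(0)$, so necessity follows from Theorem~\ref{three} and \eqref{descend}.

Conversely, let $j\in\Nrd(A)$. There is an $E/F$ with invariant $j$ and $\Delta\in\Nrd(A^*)$. If $j\ne0$, any curve with this invariant will do. If $j=0$, take $y^2+y=x^3$, or $y^2=x^3-x$ in characteristic $3$. Now follow the previous proof up to the choice of $L$, $G$ and $T$. Twisting $E_L$ by a quadratic character preserves $j$ and the cube class of $\Delta$, and multiplies the character of $\Lambda$ by the twisting character. So Theorem~\ref{overF}(b) applies over $L$ to a suitable twist.
\end{proof}

For algebras of exponent $p$ and arbitrary index, the same cohomology class controls a weaker form of occurrence. Compare \cite[Corollary D]{AA}, where the torsion points of $E$ are adjoined first.

\begin{corollary}\label{product}
Let $A$ have exponent $p$, different from the characteristic, and let $(L,\iota)$ be a $p$-pair. Then $(q(\iota))\cup[A_L]=0$ if and only if, over some extension of $L$ of degree prime to $p$, the algebra $A$ is Brauer equivalent to a tensor product of degree $p$ algebras for each of which $E$ occurs normally.
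\end{corollary}

\begin{proof}
Given such a product, $(q)$ kills each factor by Theorem~\ref{norm}. Restriction through an extension of degree prime to $p$ is injective on $H^3(L,\mu_p^{\otimes2})$, so $(q)\cup[A_L]=0$.

For the converse we may work over a maximal prime to $p$ algebraic extension $K$ of $L$, since the resulting data descend to a finite subextension. Note that $\mu_p\subset K$. If $q\in K^{*p}$, write $[A_K]$ as a sum of symbols by \cite{MS} and apply Theorem~\ref{overF}(a).

Otherwise let $M=K(q^{1/p})$. By \cite{MS} and \cite[Proposition 5.2]{Vo}, the kernel of cup product with $(q)$ on $H^2(K,\mu_p)$ is the image of corestriction from $M$. By \cite{MS} and the Bass--Tate lemma \cite[\S7.2]{GS}, the group $H^2(M,\mu_p)$ is generated by symbols $(u,b)$ with $u\in M^*$ and $b\in K^*$. So $[A_K]$ is a sum of symbols $(a,b)$ with $a\in N_{M/K}(M^*)$. For each of these $(a,q)=0$, so $q$ is a norm from $K[X]/(X^p-a)$. Again Theorem~\ref{overF}(a) applies.
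\end{proof}

\section{Examples}

We first recover the criteria of \cite[\S5]{Sa}. Let $A$ be a division algebra of degree three, in characteristic not $2$ or $3$. Put $K=F(E[3])$ and let $\rho$ be a primitive cube root of one.

If $[K:F]\le2$, then $E[3]$ is a sum of two lines and $\Delta$ is a cube, so only the condition on $\Lambda$ remains in Theorem~\ref{overF}(b). When $K=F(\rho)$ we can take $G=\mu_3$, and $E$ occurs normally because $A$ is cyclic. When $\rho\in F$ and $[K:F]=2$, we have $\Lambda=K$, and the condition asks for a dihedral splitting field containing $K$. If instead $[K:F]=3$, then $\rho\in F$, $\mu_3\subset E$ and $K=F(\Delta^{1/3})$. The condition is then that $A$ be split by some $F(a^{1/3})$ with $(a,\Delta)=0$.

Next we illustrate the obstruction. Let $v$ be a discrete valuation on $F$. Suppose $A$ comes from a degree three Azumaya algebra over the valuation ring whose reduction is a division algebra. Every nonzero element of $A$ is then a scalar times a unit of that algebra, so all nonzero reduced norms have valuation divisible by $3$. Hence a curve with $3\nmid v(\Delta)$ does not occur, in any degree, over any extension of degree prime to $3$.

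For instance, if $D/k$ is a division algebra of degree three, no genus one curve over $k(t)$ with $j=t$ splits $D_{k(t)}$. Saltman uses the curve $y^2+y=x^3-x^2-10x-20$ to give an example with no smooth cubic. Its discriminant is $-11^5$. Take $F=\Q_{11}(t)$ with the Gauss valuation, and the cyclic algebra formed from $t$ and the unramified cubic extension of $\Q_{11}$. We see that no torsor under this curve splits the algebra.

In the other direction, reduced norms are surjective over function fields of complex surfaces, over nonarchimedean local fields, and, in odd degree, over number fields. Over these fields every elliptic curve is the Jacobian of a smooth cubic in every Severi--Brauer surface, after an extension of degree dividing $8$.

We end by showing that our results are sharp. Let $K$ be a finite extension of $\Q_\ell$, and suppose an $E$ torsor $C/K$ splits $A_K$. The index of $A_K$ divides the index of $C$, which equals the order of $C$ in $H^1(K,E)$ by Lichtenbaum \cite{L1}. By Tate duality \cite{T}, $H^1(K,E)$ is the character group of $E(K)$. Thus
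\begin{equation}\label{local}
E(K)\text{ has a continuous character whose order is the index of }A_K.
\end{equation}

\begin{proposition}
The number $8$ in Theorem~\ref{three} and the number $4$ in Corollary~\ref{j} cannot be lowered, even if curves of all degrees are allowed.
\end{proposition}

\begin{proof}
Let $F=\Q_2$, let $A$ be a division algebra of degree three, and let $E$ be $y^2+y=x^3-x^2$. Here $\Delta=-11$ and $j=-2^{12}/11$, and both are reduced norms. The reduction $\bar E$ is smooth with five points over $\mathbb F_2$. So Frobenius acts on $\bar E[3]$ with characteristic polynomial $X^2+2X+2$, whose roots have order $8$ in $\mathbb F_9^*$.

Suppose $E$ occurs over $K$, where $[K:F]$ is prime to $3$, and let $f$ be the residue degree. The kernel of reduction on $E(K)$ is a pro-$2$ group, so \eqref{local} shows that $\bar E(\mathbb F_{2^f})$ has a point of order three. Hence $8\mid f$, and so $8\mid[K:F]$.

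Since $j\ne0,1728$, any curve over $K$ with this invariant becomes isomorphic to $E$ over an extension of degree at most two. If such a curve occurs over a field $K$ of degree prime to $3$, it follows that $4\mid[K:F]$.
\end{proof}

\begin{proposition}
Suppose $p^2\mid n$. There are a field $F$, a cyclic division algebra $A/F$ of degree $n$, and an elliptic curve $E/F$ with the following properties. The reduced norm of $A$ is surjective over every finite extension of $F$, but $E$ does not occur for $A$ over any extension of degree prime to $p$.
\end{proposition}

\begin{proof}
Choose a prime $\ell\equiv1+p\pmod{p^2}$. Let $F=\Q_\ell$, let $A$ be a division algebra of degree $n$, and let $E$ be the Tate curve with parameter $\ell$. Since $F$ is local, $A$ is cyclic and the reduced norms are surjective.

Let $K/F$ have degree $ef$ prime to $p$, where $e$ is the ramification index and $f$ the residue degree. Then $E(K)=K^*/\ell^{\Z}$ is an extension of a group of order $e(\ell^f-1)$ by a pro-$\ell$ group. Since $\ell^f\equiv1+fp\pmod{p^2}$, this order is not divisible by $p^2$. But $p^2$ divides the index of $A_K$, so \eqref{local} fails.
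\end{proof}

Thus Theorem~\ref{main} holds for all $F$, $A$ and $E$ exactly when $p^2\nmid n$.

\end{document}
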